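\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{The Fitting quotient of a profinite CN-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\begin{abstract} Let $G$ be an infinite profinite group whose nontrivial elements have pronilpotent centralizers, and let $F$ be its maximal normal pronilpotent subgroup. Shumyatsky proved that if $G$ is not prosoluble, then $G/F$ is a finite almost simple group. We show that the groups arising in this way are exactly the simple groups $SL(2,2^n)$ and $Sz(2^{2n+1})$, and that each of them arises from a finitely generated $G$. This solves a problem of Shumyatsky and a problem of Shumyatsky, Zalesskii and Zapata. We also restrict the quotient in the prosoluble case, and determine all possible quotients for groups of finite rank.
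\end{abstract}
\maketitle

\section{Introduction}

A profinite group is a CN-group if the centralizer of each nontrivial element is pronilpotent, and a CA-group if each such centralizer is abelian. The structure of finite CN-groups was worked out by Feit, Hall and Thompson \cite{fht} and by Suzuki \cite{su61,su62}. In particular, if a non-soluble finite CN-group has a nontrivial Fitting subgroup, then the quotient by that subgroup is $SL(2,2^n)$ or a Suzuki group. The Fitting subgroup itself was described by Higman \cite{hi68} and Martineau \cite{mar}.

Profinite CA-groups were studied by Shumyatsky, Zalesskii and Zapata \cite{szz}. Shumyatsky then obtained the following result on CN-groups. Here and below $F$ denotes the maximal normal pronilpotent subgroup of $G$.

\begin{theorem}[{\cite[Theorem 1.1]{sh}}]\label{known} If $G$ is a profinite CN-group, then $F$ is open, and $G/F$ is either cyclic, or the direct product of a cyclic group of odd order and a (generalized) quaternion group, or a Frobenius group with cyclic kernel of odd order and cyclic complement, or $SL(2,3)$, or almost simple. In the Frobenius case $F$ is a pro-$p$ group for some prime $p$, and in the almost simple case $F$ is a pro-$2$ group.
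\end{theorem}

The theorem\footnote{We follow the numbering of the arXiv version of \cite{sh}. Lemma 5.2 there fails for $SL(2,5)$. This does not affect the theorem, since the only step using that lemma is covered by \cite[Lemma 4.5]{sh}.} does not say which almost simple groups or which Frobenius groups occur. We settle the first question completely, and the second one up to a single family. We assume that $F\neq1$. This holds for every infinite $G$, and the finite groups with $F=1$ are covered by Suzuki's work.

\begin{theorem}\label{main} Let $G$ be a profinite CN-group with $F\neq1$. Then one of the following holds.
\begin{enumerate}
\item $G/F$ is cyclic.
\item $G/F$ is the direct product of a cyclic group of odd order and a (generalized) quaternion group.
\item $F$ is a pro-$p$ group, and $G/F$ is a Frobenius group with cyclic kernel of odd order and cyclic complement of order $p^a$ or $p^ar$, where $a\geq0$ and $r\neq p$ is a prime. The complement has prime-power order if $G$ has finite rank, or is a CA-group, or has a nontrivial abelian normal subgroup.
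\item $G/F\cong SL(2,3)$.
\item $F$ is a pro-$2$ group, and $G/F$ is isomorphic to $SL(2,2^n)$ with $n\geq2$ or to $Sz(2^{2n+1})$ with $n\geq1$. Each chief factor of $G$ in $F$ either has order $2$ or is the natural module for $G/F$.
\end{enumerate}
\end{theorem}

Finite rank means that the number of generators of closed subgroups is bounded. The natural modules for $SL(2,q)$ and $Sz(q)$ are $\mathbb F_q^2$ and $\mathbb F_q^4$, regarded as modules over $\mathbb F_2$. Our second result is a converse.

\begin{theorem}\label{exist} Let $Q$ be any of the groups in (1), (2), (4), (5), or any Frobenius group with cyclic kernel and cyclic complement of prime-power order. Then there is a finitely generated infinite profinite CN-group $G$ with $G/F\cong Q$. If $Q=SL(2,2^n)$ with $n\geq2$, then $G$ can be chosen to be a CA-group, and it can also be chosen to be $2$-adic analytic.
\end{theorem}

Problem 1.2 of \cite{sh} asks for a finitely generated infinite profinite CN-group that is not prosoluble, and in \cite{szz} it is asked whether an infinite non-prosoluble profinite CA-group exists at all. Theorem \ref{exist} solves both problems. We also obtain an exact list for groups of finite rank, finite groups included.

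\begin{corollary}\label{rank} A finite group is isomorphic to $G/F$ for some profinite CN-group $G$ of finite rank with $F\neq1$ if and only if it is one of the groups $Q$ of Theorem \ref{exist}.
\end{corollary}

For arbitrary profinite CN-groups one question separates Theorems \ref{main} and \ref{exist}, and we have not been able to answer it.

\begin{problem} In case (3) of Theorem \ref{main}, can the complement have order $p^ar$ with $a\geq1$?
\end{problem}

The list in (5) is the same as for finite groups, but it does not follow from the finite case by an inverse limit argument, because the CN-property does not pass to finite quotients. In a non-soluble finite CN-group the nontrivial elements of odd order act on $F$ without fixed points, whereas in our examples they may have infinite centralizers. We work instead with the chief factors of $G$. The proof uses Theorem \ref{known} and Aschbacher's classification of thin simple groups.

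Section 2 collects facts on automorphisms and contains a lifting lemma. In Section 3 we derive from the CN-property some restrictions on chief factors. The results stated above are proved in Section 4.

\section{Automorphisms and chief factors}

Subgroups of profinite groups are understood to be closed, and generation is topological. In this section $G$ is a profinite group, $P$ is an open normal pro-$p$ subgroup, and bars denote images in $G/P$. If $N\leq P$ is normal in $G$, a \emph{chief factor in $N$} is a finite minimal normal subgroup $M/M_1$ of a quotient $G/M_1$, with $M\leq N$. It is an irreducible $\mathbb F_p\bar G$-module, which we often write additively. A \emph{chief factor} will always mean a chief factor in $P$.

The first lemma consists of standard consequences of the Schur--Zassenhaus theorem and of coprime action (see \cite[Ch.~5 and 6]{go} and \cite[Section 2.3]{rz}). We use it without further reference.

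\begin{lemma}\label{coprime} Every $p'$-subgroup of $\bar G$ is the isomorphic image of a finite subgroup of $G$. Let $A$ be a finite $p'$-subgroup of $G$, and let $N\leq P$ be normal in $G$.
\begin{enumerate}
\item[(i)] $N_G(A)$ and $C_G(A)$ map onto $N_{\bar G}(\bar A)$ and $C_{\bar G}(\bar A)$.
\item[(ii)] If $V=M/M_1$ is a chief factor, then $C_M(A)$ maps onto $C_V(A)$.
\item[(iii)] $[N,A]\neq1$ if and only if $[V,A]\neq0$ for some chief factor $V$ in $N$.
\item[(iv)] $C_N(A)\neq1$ if and only if $C_V(A)\neq0$ for some chief factor $V$ in $N$.
\end{enumerate}
\end{lemma}

The next fact is equally well known.

\begin{lemma}\label{free} Let $KH$ be a finite Frobenius group whose kernel $K$ is a cyclic $p'$-group, and let $V$ be a finite-dimensional $KH$-module over a field of characteristic $p$. Then $[V,K]$ is a free $H$-module. In particular, $\dim C_{[V,K]}(H_0)=\dim[V,K]/|H_0|$ for every $H_0\leq H$.
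\end{lemma}
\begin{proof} We may extend scalars to an algebraically closed field. Then $[V,K]$ is the direct sum of the weight spaces of the nontrivial characters of $K$, and $H$ permutes these characters freely.
\end{proof}

We also need Higman's theorem \cite{hi57}. Since it bounds the nilpotency class in terms of the order of the automorphism, it extends to pro-$p$ groups (see \cite[Section 2]{sh}).

\begin{theorem}\label{higman} A pro-$p$ group with a fixed-point-free automorphism of prime order different from $p$ is nilpotent.
\end{theorem}

The following lemma will replace coprime action for an element of order $p$. The idea of lifting fixed points by means of free modules is familiar from the theory of Frobenius groups of automorphisms, see \cite[Section 2]{kms}. We apply it to the set of conjugates of a $p'$-subgroup.

\begin{lemma}\label{lift} Let $K$ be a finite $p'$-subgroup of $G$, let $M\leq P$ be normal in $G$, and let $t\in G$ be an element of order $p$ normalizing $MK$. Suppose that $[V,K]$ is a free $\langle t\rangle$-module for every chief factor $V$. Then $t$ normalizes $K^x$ for some $x\in M$.
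\end{lemma}
\begin{proof} Assume first that $M=V$ is a finite minimal normal subgroup, and put $W=[V,K]$. The complements to $V$ in $VK$ are conjugate under $V$. As $N_V(K)=C_V(K)$ and $V=C_V(K)\oplus W$, the group $W$ permutes them regularly. Write $K^t=K^w$ with $w\in W$. From $t^p=1$ we get $w+w^t+\dots+w^{t^{p-1}}=0$. Since $W$ is free, $w=v-v^t$ for some $v\in W$. Then $K^{vt}=(K^t)^{v^t}=K^{w+v^t}=K^v$, as required.

In general, for each normal subgroup $N$ of $G$ that is open in $M$, let $X_N$ be the set of all $x\in M$ such that $t$ normalizes $NK^x$. Conjugating $K$ by an element of $M$ does not change the modules $[V,K]$. So the first paragraph, applied along a chief series from $M$ to $N$, shows that $X_N\neq\emptyset$. The sets $X_N$ are closed and decrease with $N$. By compactness they have a common element $x$, and $t$ normalizes $\bigcap_N NK^x=K^x$.
\end{proof}

\section{Lemmas on virtually pro-$p$ CN-groups}

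In this section $G$ is a profinite CN-group in which $F$ is a nontrivial open pro-$p$ subgroup. We use the terminology of Section 2 with $P=F$. Recall that elements of coprime orders in a pronilpotent group commute. The first two lemmas repeat, in the form we need, observations from \cite[Sections 3 and 4]{sh}.

\begin{lemma}\label{basic} Let $a$ be a nontrivial $p'$-element of $G$.
\begin{enumerate}
\item[(i)] $a$ centralizes no nontrivial normal subgroup of $G$.
\item[(ii)] $C_{\bar G}(\bar a)$ is nilpotent.
\item[(iii)] If $b$ is a nontrivial $p'$-element commuting with $a$, then $C_V(a)=C_V(b)$ for every chief factor $V$.
\item[(iv)] Abelian $p'$-subgroups of $\bar G$ are cyclic.
\end{enumerate}
\end{lemma}
\begin{proof} The centralizer of a nontrivial normal subgroup is normal and pronilpotent, so it lies in $F$. This gives (i). Part (ii) holds because $C_{\bar G}(\bar a)$ is an image of $C_G(a)$. In (iii), both $b$ and $C_F(a)$ lie in the pronilpotent group $C_G(a)$, so $C_F(a)\leq C_F(b)$. By symmetry $C_F(a)=C_F(b)$, whence $C_V(a)=C_V(b)$. Finally, let $B$ be a noncyclic abelian $p'$-subgroup of $G$. Each chief factor $V$ is spanned by the spaces $C_V(b)$ with $1\neq b\in B$, and these coincide by (iii). So $B$ centralizes all chief factors, and hence $F$, contrary to (i).
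\end{proof}

\begin{lemma}\label{norm} Let $K\leq G$ have prime order different from $p$, and let $x\in N_G(K)\setminus C_G(K)$. Then $x$ acts on $C_G(K)$ without nontrivial fixed points, and the order of $x$ equals the order of the automorphism it induces on $K$. If $x$ inverts $K$, then $x$ is an involution inverting $C_G(K)$, and $C_G(K)$ is an abelian group without involutions.
\end{lemma}
\begin{proof} If $x$ commutes with a nontrivial $y\in C_G(K)$, then $K\langle x\rangle\leq C_G(y)$ is pronilpotent. Its normal subgroup $K$ of prime order is then central, a contradiction. In particular, $\langle x\rangle\cap C_G(K)=1$, which gives the order of $x$. If $x$ inverts $K$, then so does $cx$ for each $c\in C_G(K)$. Hence $x^2=(cx)^2=1$ and $c^x=c^{-1}$. Thus $C_G(K)$ is abelian. It has no involutions, as they would be fixed by $x$.
\end{proof}

\begin{lemma}\label{real} Let $p=2$, and let $\bar K\leq\bar G$ be a subgroup of odd prime order which is inverted by $\bar x\in\bar G$. For every chief factor $V$, both $\bar x$ and $C_{\bar G}(\bar K)$ act trivially on $C_V(\bar K)$.
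\end{lemma}
\begin{proof} Lift $\bar K$ to a subgroup $K$ of the same order, and $\bar x$ to $x\in N_G(K)$. By Lemma \ref{norm} the group $C_F(K)$ is centralized by $C_G(K)$ and inverted by $x$. The same holds for its section $C_V(K)$, on which inversion is trivial.
\end{proof}

\begin{lemma}\label{frob} Suppose that $G$ contains a finite Frobenius $p'$-subgroup $KR$ whose kernel $K$ and complement $R$ have prime orders. Then $G$ has no nontrivial abelian normal subgroup, and there is a chief factor $V$ with $C_V(K)\neq0$ and $C_V(KR)=0$.
\end{lemma}
\begin{proof} Suppose that $N\neq1$ is an abelian normal subgroup, so that $N\leq F$. By Lemma \ref{basic}(i), $K$ acts nontrivially on some chief factor in $N$, and by Lemma \ref{free}, $R$ has a nonzero fixed vector there. So there is a nontrivial $y\in C_N(R)$. Now $N$ and $R$ lie in $C_G(y)$ and therefore commute, contrary to Lemma \ref{basic}(i).

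In particular, $Z(F)=1$ and $F$ is not nilpotent. By Theorem \ref{higman}, $C_F(K)\neq1$, so $C_V(K)\neq0$ for some chief factor $V$. Lemma \ref{norm} gives $C_F(KR)=1$, and so $C_V(KR)=0$.
\end{proof}

\section{The structure of the quotient $G/F$}

Subsection 4.1 treats the Frobenius case of Theorem \ref{known} and Subsection 4.2 the almost simple case. Theorem \ref{main} is the combination of Theorems \ref{known}, \ref{soluble}, \ref{simple} and \ref{factors}. The examples in Subsection 4.3 prove Theorem \ref{exist} and Corollary \ref{rank}. Throughout, $\bar G=G/F$.

\subsection{On the prosoluble case}

\begin{theorem}\label{soluble} Let $G$ be a profinite CN-group such that $F$ is a nontrivial pro-$p$ group and $\bar G$ is a Frobenius group with cyclic kernel and cyclic complement of order $n$. Then $n=p^a$ or $n=p^ar$, where $a\geq0$ and $r\neq p$ is a prime. If $n$ is not a prime power, then $G$ has no nontrivial abelian normal subgroup, is not a CA-group, and has infinite rank.
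\end{theorem}
\begin{proof} Since $O_p(\bar G)=1$, the kernel is a $p'$-group. Lift one of its subgroups of prime order to a subgroup $K$ of the same order. Then $G=FN_G(K)$. Choose $h\in N_G(K)$ whose image generates a complement, and put $H=\langle h\rangle$. By Lemma \ref{norm}, $|H|=n$, so $KH$ is a finite Frobenius group.

By Lemma \ref{basic}(i) there is a chief factor $V_0$ with $W_0=[V_0,K]\neq0$. Let $R$ be the Hall $p'$-subgroup of $H$. If $1\neq R_0\leq R$, then $C_{W_0}(R_0)=C_{W_0}(R)$ by Lemma \ref{basic}(iii), and the dimension formula in Lemma \ref{free} gives $R_0=R$. Thus $|R|$ is $1$ or a prime, which is the first assertion.

Suppose now that $H$ contains an element $s$ of prime order $r\neq p$ and an element $t$ of order $p$. By Lemma \ref{frob}, $G$ has no nontrivial abelian normal subgroup. By Lemma \ref{free}, $t$ acts nontrivially on $C_{W_0}(s)$. Hence it acts nontrivially on $C_F(s)$, and $C_G(s)$ is not abelian. To finish the proof we show that $C=C_F(K)$ is not finitely generated. Assume that it is.

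We claim that the class $t^C$ is open in the coset $Ct$. By Lemma \ref{norm}, all elements of $Ct$ have order $p$, and $s$ acts on $C$ fixed-point-freely. So $C$ is nilpotent by Theorem \ref{higman}. Let $d$ be the sum of the numbers of generators of its lower central factors. Let $X$ be the quotient of $C$ by a $t$-invariant open normal subgroup, and let $u\in Ct$. Since $(cu)^p=1$ for all $c\in C$, the fixed points of $u$ in each lower central factor of $X$ have order dividing $p$. Therefore $|C_X(u)|\leq p^d$, and the coset $Xt$ consists of at most $p^d$ classes under conjugation by $X$. As this holds for all $X$, the coset $Ct$ consists of at most $p^d$ classes under $C$. They are closed, hence open, and the claim follows.

Choose an open normal subgroup $N\leq F$ of $G$ with $C_N(K)t\subseteq t^C$. Since $Z(F)=1$, the group $F$ is infinite and $N\neq1$. By Lemma \ref{basic}(i) there is a chief factor $V=M/M_1$ in $N$ with $W=[V,K]\neq0$. By Lemma \ref{free} we can pick $v\in M$ whose image lies in $C_W(t)\setminus C_W(s)$. Then $t$ normalizes $M_1K^v$. In view of Lemma \ref{free}, we may apply Lemma \ref{lift} to $K^v$ and $M_1$. We obtain $x\in vM_1$ such that $t$ normalizes $K^x$.

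Both $t$ and $xtx^{-1}$ normalize $K$, so
\[xtx^{-1}t^{-1}\in N\cap N_G(K)=C_N(K).\]
By the choice of $N$ we have $xtx^{-1}=c^{-1}tc$ for some $c\in C$. Thus $cx\in C_F(t)$. Since $C_G(t)$ is pronilpotent and contains $s$, the elements $cx$ and $s$ commute. Hence $s$ normalizes $K^{cx}=K^x$, and so $K^{v^s}$ and $K^v$ coincide modulo $M_1$. Consequently the image of $v^sv^{-1}$ in $V$ lies in $C_V(K)\cap W=0$. This contradicts the choice of $v$.
\end{proof}

\subsection{On the non-prosoluble case}

Let $k$ be an algebraic closure of $\mathbb F_2$. If $V$ is an irreducible $\mathbb F_2S$-module for a finite group $S$, then $V\otimes k$ is a direct sum of Galois conjugate irreducible modules, any one of which determines $V$. We use the following known facts.

\begin{enumerate}
\item[(A)] A non-abelian finite simple group whose Sylow subgroups of odd order are all cyclic is $SL(2,2^n)$, $Sz(2^{2n+1})$, $J_1$, or $PSL(2,\ell)$ with $\ell\geq7$ prime. Such a group is thin, so this can be read off from Aschbacher's list \cite{asch}.
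\item[(B)] Let $\ell\geq17$ be a Fermat prime, $L$ a cyclic subgroup of order $(\ell+1)/2$ in $PSL(2,\ell)$, and $\rho$ the regular character of $L$. The nontrivial irreducible $2$-modular Brauer characters of $PSL(2,\ell)$ have degrees $(\ell-1)/2$ and $\ell-1$. Their restrictions to $L$ are, respectively, $\rho-1$ and $2\rho-\chi-\chi^{-1}$ with $\chi\neq1$ linear \cite{bur}.
\item[(C)] If $S$ is $SL(2,2^n)$ or $Sz(2^{2n+1})$, then every nontrivial irreducible $kS$-module is a tensor product of Galois conjugates of the standard module of dimension $2$ or $4$, respectively \cite{st,mar}.
\end{enumerate}

\begin{lemma}\label{psl} Let $G$ be a profinite CN-group in which $F$ is a nontrivial pro-$2$ group. Then $\bar G$ is not isomorphic to $PSL(2,\ell)$ for any prime $\ell\geq7$.
\end{lemma}
\begin{proof} Suppose that $\bar G=S=PSL(2,\ell)$. All subgroups in this proof are subgroups of $S$. A Borel subgroup $B=KT$ is a Frobenius group with kernel $K$ of order $\ell$ and cyclic complement $T$ of order $(\ell-1)/2$. There is an involution $x$ inverting $T$ such that $S=B\cup BxB$ and $B\cap B^x=T$.

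Assume first that $T$ has a subgroup $R$ of odd prime order. Lemma \ref{frob}, applied to a lift of $KR$, gives a chief factor $V$ with $C_V(K)\neq0$ and $C_V(KR)=0$. This module is nontrivial, hence faithful, so $[V,K]\neq0$. By Lemma \ref{real} both $T$ and $x$ centralize $C_V(R)$. Lemma \ref{free} now forces $T=R$. In particular, $B$ has odd order.

Let $U$ be an irreducible summand of $V\otimes k$. Then $C_U(K)$ contains a one-dimensional $B$-module $\lambda$, and $\lambda$ is nontrivial. So $U$ is a quotient of the induced module $I=\operatorname{Ind}_B^S\lambda$, which is projective because $|B|$ is odd. Since $\lambda\neq\lambda^{-1}$ on $T$, Mackey's formula gives $\operatorname{End}_{kS}(I)=k$. Thus $I$ is an indecomposable projective module, and its head and socle are isomorphic irreducible modules. Mapping the head onto the socle yields a nonzero endomorphism of $I$, which must be invertible. Hence $I$ is irreducible, and $U\cong I$ is projective.

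It follows that the direct summand $C_U(R)$ of the $\langle x\rangle$-module $U$ is free. But $x$ acts trivially on it, so $C_U(R)=0$. This contradicts Lemma \ref{free}, since $[U,K]\neq0$.

Therefore $T$ is a $2$-group, and $\ell\geq17$ is a Fermat prime. The subgroup $L$ in (B) has odd order, which is divisible by $3$ and greater than $3$. Let $L_0$ be its subgroup of order $3$. By Lemma \ref{basic}(i) some chief factor $V$ is a nontrivial module. By (B), every nontrivial character of $L$ occurs in $V\otimes k$, including those that are trivial on $L_0$. So $C_V(L_0)\neq C_V(L)$, contrary to Lemma \ref{basic}(iii).
\end{proof}

\begin{lemma}\label{sfive} Let $G$ be a profinite CN-group in which $F$ is a nontrivial pro-$2$ group. Then $\bar G$ is not isomorphic to $S_5$.
\end{lemma}
\begin{proof} Suppose that $\bar G=S_5$. Let $K\leq G$ be a subgroup of order $3$ with image $\langle(123)\rangle$. The transposition $(45)$ inverts $(345)$, so it has a preimage $t$ normalizing a lift of $\langle(345)\rangle$. By Lemma \ref{norm}, $t$ is an involution.

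There are three irreducible $\mathbb F_2S_5$-modules: the trivial module, the even weight submodule $E$ of the permutation module $\mathbb F_2^5$, and the module $\mathbb F_4^2$, on which $S_5$ acts as $SL(2,4)$ extended by the field automorphism. The vector $(1,1,1,1,0)\in E$ is fixed by $(123)$ but not by $(45)$. Hence $E$ is not a chief factor, by Lemma \ref{real}. On $\mathbb F_4^2$ the element $(123)$ has no nonzero fixed vectors, and $(45)$, being conjugate to the field automorphism, acts freely. Thus $[V,K]$ is a free $\langle t\rangle$-module for every chief factor $V$.

By Lemma \ref{lift} with $M=F$, the involution $t$ normalizes $K^x$ for some $x\in F$. As $(45)$ commutes with $(123)$, it centralizes $K^x$. However, $K^x$ is inverted by a suitable preimage of $(12)$, so $C_G(K^x)$ has no involutions by Lemma \ref{norm}. This is a contradiction.
\end{proof}

\begin{theorem}\label{simple} Let $G$ be a non-prosoluble profinite CN-group with $F\neq1$. Then $\bar G$ is isomorphic to $SL(2,2^n)$ with $n\geq2$ or to $Sz(2^{2n+1})$ with $n\geq1$.
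\end{theorem}
\begin{proof} By Theorem \ref{known}, $F$ is pro-$2$ and $\bar G$ is almost simple. Let $S$ be the socle of $\bar G$. By Lemma \ref{basic}(iv) its Sylow subgroups of odd order are cyclic, so $S$ is one of the groups in (A). The group $J_1$ contains the direct product of a group of order $3$ and a dihedral group of order $10$ \cite{atlas}, and is excluded by Lemma \ref{basic}(ii). Lemma \ref{psl}, applied to the preimage of $S$ in $G$, excludes $PSL(2,\ell)$ with $\ell\geq7$. So $S$ is $SL(2,q)$ or $Sz(q)$, with $q$ a power of $2$.

Suppose that $\bar G\neq S$. Since $\operatorname{Aut}(S)$ is the semidirect product of $S$ by the group of field automorphisms, $\bar G$ contains a field automorphism $\sigma$ of prime order. It centralizes $SL(2,2)$ or $Sz(2)$, and neither of these groups is nilpotent. By Lemma \ref{basic}(ii), $\sigma$ has order $2$. Hence $q=q_0^2$ and $S=SL(2,q)$.

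If $q_0>2$, take a diagonal element of order $q_0-1$. Its centralizer contains $\sigma$ and the diagonal subgroup of order $q_0+1$, which is inverted by $\sigma$. This again contradicts Lemma \ref{basic}(ii). So $q=4$ and $\bar G\cong S_5$, contrary to Lemma \ref{sfive}.
\end{proof}

\begin{theorem}\label{factors} Under the hypotheses of Theorem \ref{simple}, each chief factor in $F$ either has order $2$ or is the natural module for $\bar G$.
\end{theorem}
\begin{proof} Let $a$ be an element of order $m=3$ in $SL(2,2)\leq\bar G$, or of order $m=5$ in $Sz(2)\leq\bar G$, and let $x$ be an involution inverting it. Since $a$ is conjugate to all its nontrivial powers, its eigenvalues on any Galois conjugate of the standard module are precisely the $m-1$ primitive $m$th roots of unity. By Lemma \ref{free} each of these conjugates is a free $\langle x\rangle$-module.

Let $V$ be a chief factor on which $\bar G$ acts nontrivially, and let $U$ be an irreducible summand of $V\otimes k$. By (C), $U$ is a tensor product of such conjugates. So $U$ is a free $\langle x\rangle$-module, and so is its direct summand $C_U(a)$. By Lemma \ref{real}, $x$ acts trivially on $C_U(a)$, whence $C_U(a)=0$. On a tensor product of two or more factors every $m$th root of unity, including $1$, is an eigenvalue of $a$. Therefore $U$ has just one factor, and $V$ is the natural module.
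\end{proof}

\subsection{Examples}

In the first three examples $G$ maps onto a simple group with pro-$2$ kernel, and this kernel is necessarily $F$.
\medskip

1. \emph{CA-groups with quotient $SL(2,q)$.} Let $q=2^n\geq4$ and $R=\mathbb F_q[[x]]$. It is well known that $SL_2$ over a field of characteristic $2$ is a CA-group: a non-scalar $2\times2$ matrix has commutative centralizer, and the only scalar matrix of determinant $1$ is the identity. Hence the profinite group $SL(2,R)$ is a CA-group. Let $G$ be its subgroup generated by $SL(2,q)$ and the matrix $\operatorname{diag}(1+x,(1+x)^{-1})$, which has infinite order. Then $G$ is a finitely generated infinite CA-group, and reduction modulo $x$ maps it onto $SL(2,q)$ with pro-$2$ kernel.
\medskip

2. \emph{Analytic groups with quotient $SL(2,q)$.} Let $E$ be the unramified extension of $\mathbb Q_2$ with residue field $\mathbb F_q$, where $q\geq4$, and let $\mathcal O$ be its ring of integers. The group $G=SL(2,\mathcal O)/\{\pm1\}$ is infinite, compact and $2$-adic analytic, and so has finite rank. It maps onto $SL(2,q)$ with pro-$2$ kernel.

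Let $g\in SL(2,\mathcal O)$ with $g\neq\pm1$. The centralizer of its image in $G$ is the image of $Z=\{h\mid g^h=\pm g\}$. If $g$ has nonzero trace, then $Z$ is the centralizer of $g$ and is abelian. If $g$ has trace $0$, then $g^2=-1$, and $E[g]\cong E(\sqrt{-1})$ is a ramified quadratic extension of $E$. The centralizer of $g$ consists of units of norm $1$ in this extension. The residue of such a unit has square $1$, and so equals $1$. Thus the centralizer of $g$ is a pro-$2$ group. It has index at most $2$ in $Z$, so $Z$ is pro-$2$ as well. Hence $G$ is a CN-group.
\medskip

3. \emph{Groups with quotient $Sz(q)$.} Consider $Sp_4$ over commutative rings of characteristic $2$, with respect to the antidiagonal form. Its special endomorphism $\tau$ sends $g$ to the matrix of the $2\times2$ minors of $g$ whose rows and columns are indexed by $12,13,24,34$. It preserves upper triangular matrices, and takes the diagonal $(\lambda,\mu,\mu^{-1},\lambda^{-1})$ to $(\lambda\mu,\lambda\mu^{-1},\lambda^{-1}\mu,\lambda^{-1}\mu^{-1})$. If $\theta$ is an endomorphism of a ring $R$ with $\theta^2(z)=z^2$ for all $z$, put
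\[Sz(R)=\{g\in Sp(4,R)\mid \tau(g)=\theta(g)\},\]
where $\theta$ is applied to the entries. For $R=\mathbb F_q$ with $q=2^{2n+1}$ and $\theta(z)=z^{2^{n+1}}$, this is $Sz(q)$. See \cite[Section 4.6]{geck}, and \cite{smo} for Suzuki groups over rings.

Let $R=\mathbb F_q[[x,y]]$, and extend $\theta$ from $\mathbb F_q$ to a continuous endomorphism of $R$ by $\theta(x)=y$ and $\theta(y)=x^2$. Then $\theta^2$ is the squaring map, so $\theta$ is injective. The group $Sz(R)$ is closed in $Sp(4,R)$ and contains $Sz(q)$. Reduction modulo $(x,y)$ maps it onto $Sz(q)$ with pro-$2$ kernel.

We claim that each $g\in Sz(R)$ is either unipotent or has four distinct eigenvalues. Over an algebraically closed field containing $R$, the element $g$ is conjugate in $Sp_4$ to an upper triangular matrix, say with diagonal $(\lambda,\mu,\mu^{-1},\lambda^{-1})$. Since $\det(\tau(g)-1)=\theta(\det(g-1))$, we have
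\[\lambda=\mu^{\pm1}\quad\Longleftrightarrow\quad\lambda=1\ \text{ or }\ \mu=1.\]
If both conditions hold, then $\lambda=\mu=1$. If neither holds, then the four eigenvalues are distinct, because the characteristic is $2$. This proves the claim.

An element with distinct eigenvalues has an abelian centralizer consisting of diagonalizable matrices. By the claim, the centralizer in $Sz(R)$ of a nontrivial unipotent element therefore consists of unipotent elements, and so is a pro-$2$ group. Thus $Sz(R)$ is a CN-group.

Finally, put $\lambda=1+x$ and $\mu=(1+y)/(1+x)$. Then $\theta(\lambda)=\lambda\mu$ and $\theta(\mu)=\lambda\mu^{-1}$. So $\operatorname{diag}(\lambda,\mu,\mu^{-1},\lambda^{-1})$ is an element of infinite order in $Sz(R)$. Together with $Sz(q)$ it generates an infinite CN-group $G$ with $G/F\cong Sz(q)$.
\medskip

4. \emph{Soluble quotients.} These are variants of the examples in \cite[Section 5.3]{sh}. A group $Q$ of type (1) or (2) has a fixed-point-free rational representation. Take an invariant lattice $\Lambda$ in it and a prime $p$ not dividing $|Q|$. Then $(\Lambda\otimes\mathbb Z_p)\rtimes Q$ is a profinite Frobenius group with abelian kernel and nilpotent complement. It is a CN-group with $G/F\cong Q$. An infinite CN-group with $G/F\cong SL(2,3)$ is constructed in \cite[Section 5.3]{sh} as a subgroup of $(\mathbb Z_p^4\oplus\mathbb Z_2^4)\rtimes SL(2,3)$.

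Now let $Q=KH$ be a Frobenius group with cyclic kernel $K$ of order $m$ and cyclic complement $H$ of order $p^a$. Let $V=\mathbb Z[\zeta]\otimes\mathbb Z_p$, where $\zeta$ is a primitive $m$th root of unity. Let $K=\langle\zeta\rangle$ act on $V$ by multiplication and $H$ by Galois automorphisms, and put $G=V\rtimes Q$. A nontrivial $p'$-element of $G$ is conjugate to an element of $K$, whose centralizer is $K$. Hence the centralizer of any nontrivial element is either cyclic or pro-$p$. So $G$ is a CN-group, and $F=V$.

The groups in this example are infinite and have finite rank. Together with Examples 1--3 they prove Theorem \ref{exist}. For Corollary \ref{rank}, necessity is given by Theorem \ref{main}. Sufficiency follows from Examples 2 and 4 and from the finite CN-groups $\mathbb F_q^4\rtimes Sz(q)$.
\medskip

5. \emph{The prime $r$ cannot be omitted from (3).} Let $p$ and $r$ be any distinct primes. We construct a CA-group in which $F$ is pro-$p$ and $G/F$ is a Frobenius group with complement of order $r$.

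Let $E$ be the unramified quadratic extension of $\mathbb Q_p$, let $q=p^2$, and let $\Delta$ be a central division algebra of degree $r$ over $E$. In the profinite group $\Delta^\times/E^\times$ the image $P$ of the principal units is a non-abelian open normal pro-$p$ subgroup. The quotient by $P$ is the semidirect product of $\mathbb F_{q^r}^\times/\mathbb F_q^\times$ by the Galois group of order $r$. The number $(q^r-1)/(q-1)$ is greater than $r$ and is not divisible by $r^2$. So it has a prime divisor $\ell\neq r$, and $q$ has order $r$ modulo $\ell$. Thus the quotient contains a Frobenius group of order $\ell r$. Let $G$ be its preimage.

Let $x\in\Delta^\times\setminus E$ represent an element of $G$. The centralizer of $x$ in $\Delta$ is the field $E(x)$, of degree $r$ over $E$. If $C_G(x)$ is not abelian, it therefore contains an element $g$ with $x^g=\zeta x$ and $1\neq\zeta\in E$. Taking reduced norms we get $\zeta^r=1$. Then $x^r$ is fixed by a nontrivial $E$-automorphism of $E(x)$, so $x^r\in E$ and $x$ has order $r$ in $G$. The map $g\mapsto\zeta$ is a homomorphism from $C_G(x)$ onto a group of order $r$, with $x$ in its kernel. This is impossible, since a Sylow $r$-subgroup of $G$ has order $r$. Hence $G$ is a CA-group. As $P$ is not abelian, no element of order $\ell$ centralizes it, and so $F=P$.

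\end{document}
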